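# Bandwidth dimension and Gelfand–Kirillov dimension are independent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hannah and O'Meara showed that the bandwidth dimensions of finitely generated algebras take every value in $[0,1]$. We show that, over any field, every concave order of growth from bounded to linear is the exact optimal bandwidth of some simple algebra on two generators. The GK-dimension of this algebra can be prescribed anywhere in $[2,\infty]$. This determines the joint range of the two dimensions on finitely generated semiprime algebras. We also construct a locally finite-dimensional algebra which has no representation of sublinear growth.

## 1. Introduction

Algebras are associative and unital over a field $F$, and embeddings preserve the identity. Goodearl, Menal and Moncasi [6] proved that every countable-dimensional algebra embeds in the algebra $B(F)$ of row- and column-finite $\mathbf N\times\mathbf N$ matrices. Hannah and O'Meara [8] asked how close to the diagonal the nonzero entries can be kept.

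In their terminology, $g:\mathbf N\to\mathbf R^+$ is a *growth curve* for a matrix $x$ if $x(n,i)=x(i,n)=0$ whenever $i>n+g(n)$. The matrix has $O(g)$ *growth* if some constant multiple of $g$ is a growth curve for it. We say that an algebra *embeds with $O(g)$ growth* if it is isomorphic to a subalgebra of $B(F)$ consisting of such matrices. Its *bandwidth dimension* is the infimum of the $r\ge0$ for which it embeds with $O(n^r)$ growth.

Two theorems were announced in [8] and proved in [9, 13].

- Every countable-dimensional algebra embeds with $O(n)$ growth.
- Every $r\in[0,1]$ is the bandwidth dimension of a finitely generated algebra.

For $0<r<1$ the example in [8] has eight generators and is not simple. It has infinite GK-dimension, because its lower bound comes from producing a power of $k$ matrix units by words of length $O((\log k)^2)$. For $r=1$ the examples are purely infinite.

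One might expect slow growth in the sense of Gelfand and Kirillov to force a narrow band, since it provides almost invariant finite-dimensional subspaces in every module. A band matrix, however, needs almost invariant subspaces *with almost invariant complements*. We shall see that the complements can be obstructed at no cost in GK-dimension.

Several ingredients come from earlier work. Nekrashevych [12] used minimal subshifts to construct simple algebras of every GK-dimension $d\ge2$, and our algebras are matrix-valued versions of such crossed products. Greenfeld, Moreira and Zelmanov [7] used subshifts in a similar way to prescribe the filter dimension. Spacing generators sparsely along a shift to keep growth small is the method of [1, 2]. Our obstruction uses dimension expanders [3, 11, 14]. Elek [5] found Kronecker modules that are far from being direct sums of small modules, and Eckert [4] obtained such modules from dimension expanders. The task here is to force that behaviour on *every* representation, at a prescribed rate, inside a simple algebra of small growth.

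## 2. Statement of main results

Call $g:\mathbf N\to\mathbf R^+$ *admissible* if $g(n)$ is nondecreasing and $g(n)/n$ is nonincreasing. This includes $n^r$ for $0\le r\le 1$. Up to bounded factors it also includes orders such as $\log n$, $\sqrt n\log n$ and $n/\log\log n$. For admissible $g$ we have $g(kn)\le kg(n)$ and $g(n)=O(n)$, so the matrices of $O(g)$ growth form a subalgebra of $B(F)$.

**Theorem 1.** *Let $F$ be any field, let $g$ be admissible, and let $2\le d\le\infty$. There is a simple two-generator $F$-algebra $A$ of GK-dimension $d$ such that, for every nondecreasing $h:\mathbf N\to\mathbf R^+$,*
$$A\text{ embeds with }O(h)\text{ growth}\iff g=O(h).$$

Taking $g(n)=n^r$ gives bandwidth dimension $r$, with the infimum attained and no improvement possible even by an arbitrarily slowly growing factor. In particular, the bandwidth dimensions of simple two-generator algebras of GK-dimension $2$ already fill $[0,1]$.

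**Theorem 2.** *Over any field, the pairs (GK-dimension, bandwidth dimension) of finitely generated semiprime algebras form exactly the set*
$$\{(0,0),\,(1,0)\}\ \cup\ \big([2,\infty]\times[0,1]\big).$$

The only finitely generated algebras for which we leave the possible pairs undecided are the non-semiprime ones of GK-dimension $1$.

The case $g(n)=n$ of Theorem 1 needs a separate idea. It shows that the linear bound of Hannah and O'Meara is sharp even in GK-dimension $0$.

**Theorem 3.** *Over any field there is a simple, countable-dimensional, locally finite-dimensional algebra which embeds with $O(h)$ growth, for $h$ nondecreasing, only if $n=O(h(n))$.*

Section 3 constructs simple algebras of prescribed GK-dimension from certain data. Section 4 chooses the data for sublinear $g$, and Section 5 treats linear $g$.

## 3. Construction of the algebras

It suffices to prove Theorem 1 with finitely many generators, by a device attributed in [1] to Markov. If $w_1,\dots,w_k$ generate $A$ and $n=k+2$, put
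$$X=\sum_i E_{i,i+1},\qquad Y=E_{n1}+\operatorname{diag}(0,w_1,\dots,w_k,0).$$
Then $YX^{n-1}Y=E_{n1}$ and $X^{n-i}E_{n1}X^{j-1}=E_{ij}$, so $X,Y$ generate $\operatorname{Mat}_n(A)$. Passing to $\operatorname{Mat}_n(A)$ preserves simplicity and GK-dimension. It also preserves embeddability with $O(h)$ growth for nondecreasing $h$: in one direction interleave $n$ copies of the basis, and in the other restrict to scalar matrices.

**The data.** We start with the following.

1. A simple algebra $R$ with pairwise commuting unital subalgebras $\Gamma_1,\Gamma_2,\dots$, each isomorphic to $\operatorname{Mat}_4(F)$.
2. Integers $a_j$ with $a_1\ge2$ and $a_{j+1}\ge a_j+2$. We say that $a$ belongs to *stage* $j$ if $a_j\le a<a_{j+1}$.
3. For each $a$ in stage $j$, elements $\xi^\pm_{\nu,a}\in R$ $(0\le\nu\le15)$ commuting with $\Gamma_i$ for all $i\ge j$, where $\xi^+_{0,a}=1$ and $\xi^-_{0,a}=0$.

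We require that the $\Gamma_j$ and the $\xi^\pm_{\nu,a}$ generate $R$. Let $D_j$ be the subalgebra generated by $\Gamma_1,\dots,\Gamma_j$ and the $\xi^\pm_{\nu,a}$ with $a<a_{j+1}$. We also require
$$\dim D_j\le a_{j+2}.\tag{1}$$

In $\Gamma_j$ put
$$\alpha_j=E_{21}+E_{43},\qquad \beta_j=E_{32},\qquad\gamma_j=E_{14}.$$
These three elements generate $\Gamma_j$. On the other hand, any product of four factors from $\{\alpha_j,\beta_j\}$ is zero, and so is any product of four factors from $\{\alpha_j,\gamma_j\}$.

**The generators.** For $n\in\mathbf Z$ write $3n+1=2^am$ with $m$ odd. Call $a$ the *level* of $n$, and give $n$ the *sign* $\pm$ according as $m\equiv\pm1\pmod 4$. The integers of level at least $a$ form one residue class modulo $2^a$. Those of level exactly $a$ form one class modulo $2^{a+1}$, which the sign splits into two classes modulo $2^{a+2}$. If $n$ has level $a$, then $|3n+1|\ge2^a$.

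Let $R^{\mathbf Z}$ be the algebra of all functions $\mathbf Z\to R$. Form the skew Laurent ring $R^{\mathbf Z}[u^{\pm1}]$, with $(ufu^{-1})(n)=f(n-1)$. Put $q_a=\lfloor(d-2)a\rfloor$ if $d<\infty$, and $q_a=a^2$ if $d=\infty$. Define the following functions.

- $x_\nu(n)=\xi^\pm_{\nu,a}\alpha_j$ if $n$ has sign $\pm$ and level $a$ in stage $j$. At levels below $a_1$, $x_\nu(n)=0$.
- $y(n)=\beta_j$ at level $a_{j+2}$ and $y(n)=\gamma_j$ at level $a_{j+2}+1$, for $j\ge1$. Elsewhere $y(n)=0$.
- $\mu(n)=1$ at odd levels and $\mu(n)=0$ at even levels.
- Along the progression of integers of level $a$, the function $\eta$ is a de Bruijn sequence of order $q_a$. That is, it is a $0,1$ sequence of period $2^{q_a}$ containing every $0,1$ word of length $q_a$. It is zero if $q_a=0$.

Let $A$ be generated by $u,u^{-1}$ and these functions. Let $V$ be the span of $1$ and the generators. We also allow the degenerate case in which $R=F$ and the $x_\nu$ and $y$ are omitted. On level $a$, each generating function has period dividing $2^{a+2+q_a}$.

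**Proposition.** *The algebra $A$ is simple, contains $R$ as the constant functions, and has GK-dimension $d$.*

*Step 1. The characteristic function of any residue class modulo $2^a$ lies in $V^{8\cdot2^a}$.*

Let $\chi_a$ be the characteristic function of the levels $\ge a$. Let $\mu_a\in\{\mu,1-\mu\}$ be that of the levels congruent to $a$ modulo $2$. If $n$ has level $a$, so does $n+2^{a+1}$. If $n$ has level greater than $a$, one of $n$ and $n+2^{a+1}$ has level $a+1$. Hence
$$\chi_{a+1}=\chi_a\big(1-\mu_au^{-2^{a+1}}\mu_au^{2^{a+1}}\big).$$
Since $\chi_0=1$, induction gives $\chi_a\in V^{6\cdot2^a}$. Now conjugate by $u^t$ for $0\le t<2^a$.

*Step 2. $A$ contains $R$ and is simple.*

Let $B$ be the algebra generated by the translates of the generating functions, so that $A=\bigoplus_i Bu^i$. Given $f\in B$ and $n\in\mathbf Z$, the function $f$ is constant on $n+2^a\mathbf Z$ for all large $a$. If $\chi$ is the characteristic function of that class, then $\sum_{0\le t<2^a}u^t\chi fu^{-t}$ is the constant function $f(n)$. Thus $A$ contains every $\alpha_j,\beta_j,\gamma_j$ and every $\xi^\pm_{\nu,a}\alpha_j$. An element $\xi$ commuting with $\Gamma_j$ equals $\sum_iE_{i2}(\xi\alpha_j)E_{1i}$. Therefore $R\subseteq A$.

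A nonzero ideal contains an element $w=\sum f_iu^i$ with $f_0(n)\ne0$ for some $n$. For $\chi$ as above and $a$ large, $\chi w\chi=f_0(n)\chi$. Summing conjugates puts the nonzero constant $f_0(n)$ in the ideal. As $R$ is simple, the ideal is $A$.

*Step 3. $\operatorname{GKdim}A\ge d$.*

For a $0,1$ word $w$ of length $q_a$, let $\varepsilon_w$ be the characteristic function of those $n$ of level $a$ for which $(\eta(n+2^{a+1}i))_{0\le i<q_a}=w$. These functions are nonzero and have disjoint supports. By Step 1 they lie in $V^{O((q_a+1)2^a)}$. The elements
$$(u^i\varepsilon_wu^{-i})u^{i'}\qquad(0\le i,i'<2^a)$$
are linearly independent. So $\dim V^m\ge2^{q_a+2a}$ for some $m=O((q_a+1)2^a)$, which gives the claim.

*Step 4. If $d<\infty$, then $\dim V^m\le m^d(\log m)^{O(1)}$ for large $m$.*

We have $V^m\subseteq\sum_{|i|\le m}B_mu^i$, where $B_m$ is generated by the translates of the generating functions through distances at most $m$. Choose $a$ with $2m<2^a\le 8m$ which is not of the form $a_j+1$. Then $a_j+2\le a\le a_{j+1}$ for some $j$, and $j\ge3$ when $m$ is large. There are $O(m^{d-1})$ residue classes modulo $2^{a+1+q_a}$. It therefore suffices to show that the restriction of $B_m$ to any one class $X$ has dimension $a^{O(1)}$.

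At most one of the translates $X+i$, $|i|\le m$, consists of integers of level $\ge a$. Each other translate lies in a single level below $a$, and the generating functions are constant on it. So the restriction of $B_m$ lies in the algebra generated by:

- the constants in $D_{j-2}$, which include all values of $y$ at levels below $a$;
- the at most $32a$ values of the $x_\nu$ at levels in $[a_{j-1},a)$;
- the functions $x_\nu^\circ,y^\circ,\mu^\circ,\eta^\circ$ obtained from the exceptional translate, if there is one.

The functions $\mu^\circ,\eta^\circ$ are central idempotents. Call the $x_\nu^\circ$, the function $y^\circ$, and the constants in the second item *letters*. There are $O(a)$ letters.

Evaluate the letters at one point of $X$. Each nonzero value has the form $\xi\alpha_i$, $\beta_i$ or $\gamma_i$, and we say that it has stage $i$. The stages that occur are all at least $j-1$, and there are at most four of them: $j-1$, $j$, the common stage of the $x_\nu^\circ$, and the stage of $y^\circ$. Moreover $\beta_i$ and $\gamma_i$ cannot both occur, since $y^\circ$ has only one value at the point.

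Consider a product of letters and elements of $D_{j-2}$, and let $i$ be the latest stage in it. The letters of earlier stages, the elements of $D_{j-2}$, and the coefficients $\xi$ all commute with $\Gamma_i$. So the product vanishes if it has four letters of stage $i$. Otherwise those letters cut it into at most four products involving fewer stages. By induction, a nonzero product involving $k$ stages has fewer than $4^k$ letters.

Hence every product with $256$ or more letters vanishes on all of $X$. By (1), $\dim D_{j-2}\le a_j<a$, and the bound $a^{O(1)}$ follows. In the degenerate case there are no letters, and the restriction has dimension at most $4$. ∎

## 4. Proof of Theorem 1 for sublinear growth

If $g$ is bounded, take the degenerate algebra. It acts faithfully on the space with basis $\mathbf Z$. Listing that basis as $0,-1,1,-2,2,\dots$ gives an embedding with $O(1)$ growth, and there is nothing more to prove.

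For the rest of this section, $g$ is unbounded, $g(n)=o(n)$, and $g(1)=1$.

Suppose that a space $\Phi$ of operators on $M$ leaves a subspace $M'$ invariant. If $W\subseteq M$ is finite-dimensional, with image $\overline W$ in $M/M'$, then
$$\dim\Phi W\ge\dim\Phi(W\cap M')+\dim\Phi\overline W.\tag{2}$$

We need the existence of dimension expanders. This is well known (compare [3, 14]), and we include the counting argument.

**Lemma.** *For each $N$ there are $\psi_1,\dots,\psi_{10}\in\operatorname{Mat}_N(F)$ such that, for every vector space $U$ and every subspace $W\subseteq F^N\otimes U$ with $\dim W\le N/6$,*
$$\dim\sum_\nu(\psi_\nu\otimes1)W\ge3\dim W.$$

*Proof.* We may assume $N\ge6$ and that $U$ is finite-dimensional. Applying (2) along a flag of $U$ reduces us to $U=F$. If a tuple fails, there are subspaces $W,W'$ of dimensions $s,3s$, with $1\le s\le N/6$, such that $\psi_\nu W\subseteq W'$ for all $\nu$. For a fixed pair this imposes $10s(N-3s)\ge5sN$ independent linear conditions on the tuple.

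If $|F|=q$, there are at most $q^{4sN}$ pairs. The proportion of failing tuples is then at most $\sum_{s\ge1}q^{-sN}<1$. If $F$ is infinite, the pairs over $\overline F$ form a variety of dimension at most $4sN$. The failing tuples then lie in a proper Zariski closed set, which cannot contain all $F$-points. ∎

**Choice of the data.** Let $N_a$ be the largest power $N$ of $4$ with $g(2^aN)\ge N$. The sequence $N_a$ is nondecreasing and unbounded, and admissibility gives
$$g(2^aN)\ge N\qquad(1\le N\le N_a).\tag{3}$$
Choose the $a_j$ so that $a_1\ge2$ and
$$N_{a_j}>N_{a_j-1},\qquad N_{a_j}\ge16^j,\qquad a_{j+1}\ge a_j+N_{a_j}^2.\tag{4}$$
For $a$ in stage $j$, define $k_a$ by $4^{k_a+j}=N_a$. By (4), $k_a$ is nondecreasing and $k_a\ge j$.

Let $\Omega$ be the set of sequences in $\{1,2,3,4\}$ with almost all terms equal to $1$. Write $|\omega|$ for the position of the last term of $\omega$ different from $1$, with $|\omega|=0$ if there is none. Exactly $4^s$ sequences have $|\omega|\le s$.

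The simple algebra $T=\bigotimes_{i\ge1}\operatorname{Mat}_4(F)$ acts on the space with basis $\Omega$, the $i$th factor acting on the $i$th term. Put $R=T\otimes T$. It acts on the space with basis $\Omega\times\Omega$. Let $\Gamma_j$ be the $j$th factor of the second copy of $T$.

Fix $a$ in stage $j$ and write $k=k_a$. Let $Y$ have as basis the pairs $(\omega,\omega')$ with $|\omega|\le k$ and $|\omega'|\le j-1$. Identify $\operatorname{End}Y$ with the subalgebra of $R$ generated by the first $k$ factors of the first copy of $T$ and by $\Gamma_1,\dots,\Gamma_{j-1}$. Write $Y=Y_0\oplus\dots\oplus Y_k$ according to the value of $|\omega|$. Then
$$\dim Y_{s+1}\ge3\dim Y_s,\qquad\dim Y_k=3N_a/16.$$
Choose $\xi_\nu=\xi_{\nu,a}\in\operatorname{End}Y$ as follows.

- $\xi_0=1$.
- $\xi_1,\dots,\xi_{10}$ act on $Y_k$ as in the Lemma and kill the other $Y_s$.
- $\xi_{11},\xi_{12},\xi_{13}$ kill $Y_k$. For $s<k$ they map $Y_s$ injectively into $Y_{s+1}$, with independent images.
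- $\xi_{14},\xi_{15}$ are the nilpotent shift and its transpose along the basis of $Y$, listed by increasing $|\omega|$. These two generate $\operatorname{End}Y$.

**Key Property.** *If $W$ is a subspace of an $\operatorname{End}Y$-module and $\dim W\le N_a/32$, then $\dim\sum_{\nu=1}^{13}\xi_\nu W\ge\frac32\dim W$.*

Indeed, write the module as $Y\otimes U$ and put $W_0=W\cap(Y_k\otimes U)$. The first ten operators produce a space of dimension at least $3\dim W_0$. The next three produce one of dimension $3\dim(W/W_0)$.

Each $\xi_\nu$ is block tridiagonal with respect to the $Y_s$. Write $\xi_\nu=\xi^+_{\nu,a}+\xi^-_{\nu,a}$, where $\xi^-_{\nu,a}$ consists of the off-diagonal blocks linking $Y_{s-1}$ and $Y_s$ for odd $s$. Thus $\xi^+_{\nu,a}$ has only diagonal blocks and blocks linking $Y_{s-1}$ and $Y_s$ for even $s$.

These elements and the $\Gamma_j$ generate $R$, and $\dim D_j\le N_{a_{j+1}}^2\le a_{j+2}$. So the Proposition gives a simple algebra $A$ of GK-dimension $d$.

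*Step 1. $A$ embeds with $O(g)$ growth.*

Let $A$ act on the space with basis $\mathbf Z\times\Omega\times\Omega$. Here $u$ sends $n$ to $n+1$, and a function acts through its value at $n$. The action is faithful because $A$ is simple. We shall order the basis by a height function.

For $s\ge1$, let $a(s)$ be the least $a\ge a_1$ with $k_a\ge s$. Let $\Sigma_s$ be the set of integers of level at least $a(s)$ and sign $(-1)^s$. Put
$$t_s=\sum_{i=1}^s2^{a(i)},\qquad\theta_s(n)=\max\{0,\ 2^{a(s)}-\operatorname{dist}(n,\Sigma_s)\},$$
with $t_0=\theta_0=0$. With the convention $a_0=0$, put
$$f_j(n)=\max\{|3n+1|,\ 2^{a_j+1}-|3n+1|\}.$$
The *height* of a basis vector is
$$H(n,\omega,\omega')=f_{|\omega'|}(n)+t_{|\omega|}-\theta_{|\omega|}(n).$$

The generators $u^{\pm1}$ change $H$ by at most $4$. We claim that the other generators preserve $H$. They act by scalars at levels below $a_1$, so suppose that a nonzero entry links two basis vectors over an integer $n$ of level $a$ in stage $j$.

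If the two values of $|\omega'|$ differ, both are at most $j$. Since $|3n+1|\ge2^{a_j}$, both $f$-terms then equal $|3n+1|$.

If the two values of $|\omega|$ differ, they are $s-1$ and $s$, with $n\in\Sigma_s$. Hence $t_s-\theta_s(n)=t_{s-1}$. Also $\theta_{s-1}(n)=0$: for $s\ge2$, the integer $n$ lies outside $\Sigma_{s-1}$ and is congruent to all its elements modulo $2^{a(s-1)}$. This proves the claim.

For fixed $\omega,\omega'$, the integers split into four intervals on each of which $f_{|\omega'|}$ has slope $\pm3$. On each of these, $H$ is strictly monotone. So $H$ takes any value at most four times for fixed $\omega,\omega'$. Moreover,
$$H\ge2^{a_{|\omega'|}},\qquad H\ge t_{|\omega|-1}\quad(|\omega|\ge1).\tag{5}$$
Each height therefore occurs finitely often, and we list the basis by increasing height.

Suppose that the $m$th basis vector has height $H_0\ge t_1$. Choose $s$ with $t_s\le H_0<t_{s+1}$. Let $a$ be the largest integer with $2^a\le H_0-t_{s-1}$, and let $j$ be its stage. Then $a\ge a(s)$, so $4^{s+j}\le N_a$.

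Every basis vector with $|3n+1|<2^a$, $|\omega|\le s-1$ and $|\omega'|\le j-1$ has height less than $H_0$. At least $2^{a-1}$ integers satisfy $|3n+1|<2^a$. Thus $32m\ge2^a4^{s+j}$, and (3) gives
$$g(m)\ge4^{s+j}/32.$$

In the other direction, $H_0+4<t_{s+2}$. By (4) we also have
$$H_0+4\le(s+2)2^a\le N_a2^a<2^{a_{j+2}}.$$
By (5), a vector of height at most $H_0+4$ has $|\omega|\le s+2$ and $|\omega'|\le j+1$. So at most $20\cdot4^{s+j+3}=O(g(m))$ vectors have height in $[H_0,H_0+4]$. The generators therefore have $O(g)$ growth, and so does all of $A$.

*Step 2. Reduction of the converse to one level.*

Suppose that $A$ is embedded with $O(h)$ growth, where $h$ is nondecreasing. Choose $c$ so that $ch$ is a growth curve for every generator. Let $M$ be the space of finitely supported columns, and let $M[i,i']$ be the span of the basis vectors with indices in $(i,i']$. Let $P_i$ be the coordinate projection onto $M[0,i]$.

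Fix a large $n$, and put $b=\lceil ch(n)\rceil$ and $N=\lfloor g(n)\rfloor$. We must prove $N=O(b)$, with a constant independent of $n$.

Let $a$ be least with $2^aN\ge n$. Since $g(n)=o(n)$, we may assume that $a$ lies in some stage $j$. From $g(2^aN)\ge N$ and admissibility we get $N<4N_a$. Put $\ell=2^{a+2}$, so that $n/\ell>N/8$.

Let $p$ be the characteristic function of the integers of level $a$ and sign $+$. The idempotents $u^tpu^{-t}$, $0\le t<\ell$, are orthogonal with sum $1$. Put
$$z_\nu=p\,(x_\nu+u^{\ell/2}x_\nu u^{-\ell/2})=p\,\xi_\nu\alpha_j.$$
Using the matrix units of $\Gamma_j$, put $p'=p(E_{11}+E_{33})$ and $p''=p(E_{22}+E_{44})$. Then
$$z_\nu=\xi_\nu z_0=p''z_\nu p'.$$
On $pM$, the kernel and the image of $z_0$ both equal $p''M$.

By Step 1 of Section 3, the elements $z_\nu$, $u^tp$ and $pu^{-t}$ $(0\le t<\ell)$ lie in $V^{10\ell}$. Put $L=10\ell b$. For any element of $V^{10\ell}$, the nonzero entries in row or column $m$ lie within $L$ of the diagonal, provided that $m+L\le n$.

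If $L>n/8$, then $b>N/640$ and we are done. So assume $L\le n/8$.

*Step 3. There is $i\le3n/4$ with $\operatorname{rank}(p''P_ip'')=\lfloor N/128\rfloor$.*

Put $i_0=\lfloor n/2\rfloor$ and $i_1=\lfloor3n/4\rfloor$. Since $\sum_tu^tpu^{-t}=1$, one of the spaces $W_1=pu^{-t}M[0,i_0]$ has dimension at least $i_0/\ell$. Both $z_0W_1$ and $W_1\cap\ker z_0$ lie in $p''M\cap M[0,i_1]$, and their dimensions sum to $\dim W_1$. The operator $p''P_{i_1}p''$ is the identity on this intersection. Its rank is therefore at least $i_0/(2\ell)>N/48$.

The rank of $p''P_ip''$ is $0$ for $i=0$ and changes by at most $1$ when $i$ increases by $1$. So it takes the required value.

*Step 4. Completion of the proof.*

Take $i$ as in Step 3 and write $P=P_i$. The image of $[z_\nu,P]$ lies in $S=M[i-L,i+L]$. The $\ell$ spaces $u^tpS$ are independent and have equal dimension. They all lie in $M[i-2L,i+2L]$. Hence
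$$\dim pS\le4L/\ell=40b.$$

Put $Q'=p'Pp'$ and $Q''=p''Pp''$. Then
$$z_\nu Q'-Q''z_\nu=p''[z_\nu,P]p'$$
has rank at most $40b$. Use this for the indices $0$ and $\nu$, together with $\xi_\nu z_0=z_\nu$. We find that $\xi_\nu Q''z_0-Q''z_\nu$ has rank at most $80b$.

Let $W$ be the image of $Q''$, which is also the image of $Q''z_0$. We obtain
$$\dim\Big(W+\sum_{\nu=1}^{13}\xi_\nu W\Big)\le\dim W+1040\,b.$$
Now $\operatorname{End}Y$ is a unital subalgebra of $A$, and $\dim W=\lfloor N/128\rfloor\le N_a/32$. The Key Property gives $\dim W\le2080\,b$. Thus $N=O(b)$, and so $g=O(h)$. ∎

## 5. Proof of Theorem 3, and of Theorem 1 for linear growth

We construct a locally finite-dimensional algebra $C$ such that no finite rank operator on any $C$-module almost commutes with $C$. There will be two complementary idempotents $e_-,e_+$. Almost invariant subspaces will be forced to lie mostly under $e_+$, and almost invariant spaces of functionals mostly under $e_-$.

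*Step 1. A direct limit of semisimple algebras.*

Put $m_j=100\cdot2^j$. Let $X_0^-$ and $X_0^+$ be single points, and define disjoint sets
$$X_j^-=\big(X_{j-1}^-\times\{-m_j,\dots,-1\}\ \sqcup\ X_{j-1}^+\times\{1,\dots,6\}\big)\times\{1,\dots,j\},$$
$$X_j^+=\big(X_{j-1}^-\times\{-6,\dots,-1\}\ \sqcup\ X_{j-1}^+\times\{1,\dots,m_j\}\big)\times\{1,\dots,j\}.$$
A point of $X_j=X_j^-\sqcup X_j^+$ has an *ancestor* in each $X_i$ with $i\le j$, obtained by repeatedly taking first coordinates. It also has *layers* $\lambda_1,\dots,\lambda_j$, the successive middle coordinates, and *labels*, the successive last coordinates.

Writing $FX$ for the space with basis $X$, put
$$\Delta_j=\operatorname{End}(FX_j^-)\times\operatorname{End}(FX_j^+).$$
Embed $\Delta_{j-1}$ in $\Delta_j$ by acting on the first coordinate, and let $\Delta=\bigcup\Delta_j$. Let $e_-,e_+$ be the two primitive idempotents of $\Delta_0$.

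Reversing all signs interchanges $X_j^-$ and $X_j^+$. Combined with transposition, it defines an involution $*$ of $\Delta$, with $e_-^*=e_+$.

*Step 2. The algebra $C$.*

Let $L_j\subseteq X_j^-$ consist of the points with all layers at most $-2$. Let $G_j\subseteq X_j^+$ consist of those with all layers greater than $36$. In particular $L_0=X_0^-$ and $G_0=X_0^+$. Then
$$\frac{|L_j|}{|G_j|}=\prod_{i\le j}\frac{m_i-1}{m_i-36}\le\exp(35/82)<2.$$

Let $K_j$ be the set of points of $X_j\setminus L_j$ with an ancestor in $L_{j-1}$. Let $Z_j$ be the set of points of $X_j\setminus G_j$ with an ancestor in $G_{j-1}$. Their sizes are:

| | in $X_j^-$ | in $X_j^+$ |
|---|---|---|
| $K_j$ | $j\lvert L_{j-1}\rvert$ | $6j\lvert L_{j-1}\rvert$ |
| $Z_j$ | $6j\lvert G_{j-1}\rvert$ | $36j\lvert G_{j-1}\rvert$ |

So there are three injections $K_j\to Z_j$ which have disjoint images and respect $X_j^\pm$. Extended by zero, they define $\phi_{11}^{(j)},\phi_{12}^{(j)},\phi_{13}^{(j)}\in\Delta_j$.

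For $1\le\nu\le10$, define $\phi_\nu^{(j)}\in\Delta_j$ to be zero off $L_j$. On $L_j$ it raises each of $\lambda_1,\dots,\lambda_j$ by one. It acts on the last label by the matrix $\psi_\nu\in\operatorname{Mat}_j(F)$ of the Lemma, and it fixes the other labels.

Embed $\Delta$ in $\prod\Delta_j/\bigoplus\Delta_j$ as the eventually constant sequences, and extend $*$ coordinatewise. Let $\phi_\nu$ be the class of the sequence $\big(\sum_{i\le j}\phi^{(i)}_\nu\big)_j$. Let $C$ be generated by $\Delta$ and all $\phi_\nu,\phi_\nu^*$. Note that
$$\phi_\nu=e_-\phi_\nu e_-\quad(\nu\le10),\qquad\phi_\nu=e_+\phi_\nu e_-\quad(\nu\ge11).\tag{6}$$

Let $C_J$ be generated by $\Delta_J$ and all $\phi_\nu,\phi^*_\nu$. Let $I_J$ be its ideal generated by the tails $\phi_\nu-\sum_{i\le J}\phi_\nu^{(i)}$ and their images under $*$.

On $FX_j$ with $j>J$, the elements of $\Delta_J$ preserve $\lambda_{J+1}$. The operators $\phi_\nu^{(i)}$ and $\phi_\nu^{(i)*}$ with $J<i\le j$ strictly increase it. Since $\lambda_{J+1}$ takes only $2m_{J+1}$ values, $I_J$ is nilpotent and $C_J$ is finite-dimensional. Hence $C=\bigcup C_J$ is countable-dimensional and locally finite-dimensional.

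*Step 3. Let $\Phi$ be the span of $\phi_1,\dots,\phi_{13}$. For every $C$-module $M$ and every finite-dimensional $W\subseteq e_-M$, we have $\dim\Phi W\ge3\dim W$.*

Choose $J\ge\max\{1,6\dim W\}$. Applying (2) to the filtration $I_J^iM$, we may replace $M$ by a $C_J$-module killed by $I_J$. Then
$$M=(FX_J^-\otimes U^-)\oplus(FX_J^+\otimes U^+)$$
for some spaces $U^\pm$, and $\phi_\nu$ acts as $\sum_{i\le J}\phi_\nu^{(i)}$. Put $W_0=W\cap(FL_J\otimes U^-)$.

A point of $X_J$ with ancestor in $X_0^-$ either lies in $L_J$ or has an ancestor in exactly one $K_i$. No point has ancestors in two different $Z_i$. So on $e_-M$ the operators $\phi_{11},\phi_{12},\phi_{13}$ each have kernel $FL_J\otimes U^-$, and their images are independent. Therefore
$$\dim\sum_{\nu\ge11}\phi_\nu W=3\dim(W/W_0).$$

Next grade $M$ by $\lambda_J$. Let $W_1$ be the span of the highest homogeneous components of the elements of $W_0$. Then $\dim W_1=\dim W_0$ and $W_1\subseteq FL_J\otimes U^-$. For $\nu\le10$, the operator $\phi_\nu^{(J)}$ has degree $1$, while $\phi^{(i)}_\nu$ has degree $0$ for $i<J$. Taking highest components gives
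$$\dim\sum_{\nu\le10}\phi_\nu W_0\ \ge\ \dim\sum_{\nu\le10}\phi_\nu^{(J)}W_1\ \ge\ 3\dim W_0.$$
The last inequality is the Lemma: on $FL_J\otimes U^-$, the operator $\phi_\nu^{(J)}$ is $\psi_\nu\otimes1$ followed by an injection independent of $\nu$.

By (6), the two spaces we have estimated lie in $e_+M$ and $e_-M$ respectively, so their dimensions add.

*Step 4. Let $P$ be a finite rank linear operator on a $C$-module $M$. If its commutators with $e_-$ and with all $\phi_\nu,\phi_\nu^*$ have rank at most $\rho$, then $\operatorname{rank}P\le28\rho$.*

Put $Q_\pm=e_\pm Pe_\pm$ and $w_\pm=\operatorname{rank}Q_\pm$. By (6), up to an error of rank at most $\rho$, the operator $\phi_\nu Q_-$ equals $Q_-\phi_\nu$ for $\nu\le10$, and equals $Q_+\phi_\nu$ for $\nu\ge11$. Step 3, applied to the image of $Q_-$, gives
$$3w_-\le w_-+w_++13\rho.$$

The dual space $M^*$ is a left $C$-module through the involution. Apply the same argument to it and to the transpose of $P$. Since $e_-^*=e_+$, we get
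$$3w_+\le w_++w_-+13\rho.$$
Thus $w_-+w_+\le26\rho$. Finally, $e_+Pe_-=e_+[P,e_-]$ and $e_-Pe_+=-[P,e_-]e_+$ each have rank at most $\rho$.

*Proof of Theorem 3.* Let $\overline C$ be a simple quotient of $C$, and suppose that it is embedded with $O(h)$ growth. If $ch$ is a growth curve for $x$, then $[P_n,x]$ has rank at most $2ch(n)$. Step 4, applied to $P_n$, gives $n=O(h(n))$. ∎

*Completion of the proof of Theorem 1.* The remaining case is that $g(n)/n$ has a positive limit. Let $c_1,c_2,\dots$ span $\overline C$, and take
$$R=\overline C\otimes\Gamma_1\otimes\Gamma_2\otimes\cdots.$$
This algebra is simple. For $a$ in stage $j$, put $\xi^+_{1,a}=c_j$, and let all other $\xi^\pm_{\nu,a}$ with $\nu\ge1$ be zero. Each $D_j$ is finite-dimensional and does not depend on the choice of the integers $a_i$. So these integers can be chosen to satisfy (1).

The Proposition gives a finitely generated simple algebra $A\supseteq\overline C$ of GK-dimension $d$. If $A$ embeds with $O(h)$ growth, then $g=O(h)$ by Theorem 3. Conversely, $A$ embeds with $O(n)$ growth by the linear embedding theorem of Hannah and O'Meara [8, Theorem 1], [9]. ∎

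## 6. Proof of Theorem 2

Theorem 1 supplies every pair in $[2,\infty]\times[0,1]$, and bandwidth dimension never exceeds $1$. By Bergman's gap theorem [10], the only GK-dimensions below $2$ are $0$ and $1$. These are attained by $F$ and by the polynomial ring in one variable. It remains to show that a finitely generated semiprime algebra $A$ of GK-dimension at most $1$ has bandwidth dimension $0$.

If its GK-dimension is $0$, then $A$ is finite-dimensional. If it is $1$, then $A$ is a finite module over its centre, by the theorem of Small, Stafford and Warfield [15]. The centre is then finitely generated by the Artin–Tate lemma, and Krull's intersection theorem shows that $A$ is residually finite-dimensional.

In either case $A$ embeds in a countable product $\prod_k\operatorname{Mat}_{n_k}(F)$. Such a product has bandwidth dimension $0$, as observed in [8, §3]. Given $r>0$, place the factors along the diagonal, repeating each so often that the first copy of the $k$th factor begins after position $n_k^{1/r}$ for every $k\ge2$. The resulting embedding has $O(n^r)$ growth. ∎
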